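\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Optimal regularity on hyperbolic spaces]
{Optimal regularity for semilinear wave\\ and Klein--Gordon equations on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gconf}{\gamma_{\mathrm{conf}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We study wave and Klein--Gordon equations with power--like nonlinearities on real hyperbolic spaces of dimension $n\ge4$. From kernel bounds we derive dispersive and Strichartz estimates for local averages of waves. For every power treated by Anker and Pierfelice, we then determine the least Sobolev regularity at which the small data problem is globally well posed with Lipschitz dependence, and we show that it is attained. We also prove norm inflation for pure powers, on $\Hn$ and on $\Rn$, which disproves a conjecture of Tao.
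\end{abstract}

\maketitle

\section{Introduction}

Strichartz estimates are the basic tool for solving semilinear wave equations with rough data. Consider first the Euclidean equation $\partial_t^2u-\Delta u=F(u)$ in dimension $n\ge4$, where $F:\C\to\C$ satisfies
\begin{equation}\label{F}
F(0)=0,\qquad |F(u)-F(v)|\le C\,(|u|^{\gamma-1}+|v|^{\gamma-1})\,|u-v|
\end{equation}
for some $\gamma>1$. Write $u[t]=(u(t),\partial_tu(t))$ and $\HH^\sigma=H^\sigma\times H^{\sigma-1}$, and set
\begin{equation*}\textstyle
\sigma_1(\gamma)=\frac{(n+1)(n\gamma-n-3)}{2\,(2n\gamma-n-1)},\qquad
\sigma_2(\gamma)=\frac{n+1}4-\frac1{\gamma-1},\qquad
\sigma_3(\gamma)=\frac n2-\frac2{\gamma-1}.
\end{equation*}
Local well--posedness in $\HH^\sigma$ requires $\sigma\ge\sigma_2$, because of concentration along light rays, and $\sigma\ge\sigma_3$, because of scaling. At low regularity $\sigma\ge0$, Strichartz estimates give a converse under the extra condition $\sigma\ge\sigma_1$ (see \cite{Kap,LS,KT}). This condition matters when $\gamma$ lies between
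\begin{equation*}\textstyle
\gamma_1=1+\frac3n\qquad\text{and}\qquad\gamma_2=\frac{(n+1)^2}{(n-1)^2+4}.
\end{equation*}
By means of two--scale Lebesgue norms, Tao \cite{T} weakened it to
\begin{equation*}\textstyle
\sigma\ge\sigma_*(\gamma)=\frac{n\gamma-n-3}{2\,(2\gamma-1)}.
\end{equation*}
His theorem leaves out the point where $\sigma_*$ meets $\sigma_2$, which occurs at
\begin{equation*}\textstyle
\gamma_*=\frac{5-n+\sqrt{n^2-2n+33}}4\in(\gamma_1,\gamma_2).
\end{equation*}
He put forward the conjecture that the extra condition can be dropped, so that well--posedness would hold down to $\max\{0,\sigma_2\}$, except perhaps at one point.

Let us turn to the real hyperbolic space $\Hn$ and to the equation
\begin{equation}\label{NLKG}
\partial_t^2u+D^2u=F(u),\qquad D=\sqrt{-\Delta-\rho^2+\kappa^2},
\end{equation}
where $\rho=\frac{n-1}2$ and $\kappa>0$. The wave equation is the case $\kappa=\rho$. After the work of Metcalfe and Taylor \cite{MT} on $\mathbb H^3$, Anker and Pierfelice \cite[Theorem 6.1]{AP} proved by contraction that \eqref{NLKG} is globally well posed for small data in $\HH^\sigma$, with $\sigma$ as in the middle column below.
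\begin{equation*}
\begin{array}{|c|c|c|}
\hline
\text{power}&\text{Anker--Pierfelice}&\text{this paper}\\ \hline
1<\gamma\le\gamma_1&\text{any small }\sigma>0&0\\
\gamma_1<\gamma\le\gamma_*&\sigma_1&\sigma_*\\
\gamma_*\le\gamma<\gamma_2&\sigma_1&\sigma_2\\
\gamma_2\le\gamma\le\gconf&\sigma_2&\sigma_2\\
\gconf\le\gamma\le\gamma_4&\sigma_3&\sigma_3\\ \hline
\end{array}
\end{equation*}
Here $\gconf=1+\frac4{n-1}$, while $\gamma_4=1+\frac4{n-2}$ if $n\le5$ and
\begin{equation*}\textstyle
\gamma_4=\frac{n-1}2+\frac3{n+1}-\sqrt{\bigl(\frac{n-3}2+\frac3{n+1}\bigr)^2-4\,\frac{n-1}{n+1}}\qquad\text{if }n\ge6.
\end{equation*}
The curve $\sigma_1$ is absent in dimensions $2$ and $3$, which we do not consider. Later work extended small data global existence to Damek--Ricci spaces \cite{APV}, to locally symmetric and higher rank symmetric spaces \cite{Z,AZ}, and to variable curvature \cite{SSW,DW}. As far as we know, the middle column has not been improved on $\Hn$, nor has Tao's theorem on $\Rn$.

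Our main result is that the last column, namely
\begin{equation*}
\sigma_c(\gamma)=\max\,\{0,\sigma_*(\gamma),\sigma_2(\gamma),\sigma_3(\gamma)\},
\end{equation*}
is the exact threshold for the class \eqref{F}. Global well--posedness with Lipschitz dependence holds at $\sigma=\sigma_c$ (Theorem \ref{GWP}). It fails for every $\sigma<\sigma_c$, even for short times (Theorem \ref{Sharp}).

The paper is organized as follows. Section \ref{Spherical} collects the facts that we need about $\Hn$. In Sections \ref{Kernel}, \ref{Dispersive} and \ref{Strichartz} we prove kernel, dispersive and Strichartz estimates for averages of waves over small balls. The use of such norms, and the choice of Lebesgue exponents for $\gamma_1<\gamma<\gamma_2$, are due to Tao \cite{T}. We add decay in large time, an almost orthogonality between balls of different sizes, which captures the point $\gamma=\gamma_*$ (also on $\Rn$), and a decay estimate without loss of regularity, which captures $\sigma=0$. Well--posedness follows in Section \ref{WP}.

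Section \ref{IP} contains the counterexamples, which apply to $\Rn$ too. Besides Theorem \ref{Sharp}, we show that the real equations with $F(u)=\pm|u|^\gamma$ or $\pm|u|^{\gamma-1}u$ exhibit norm inflation when
\begin{equation*}\textstyle
\gamma_1<\gamma\le1+\frac4{n+1}\qquad\text{and}\qquad
0\le\sigma<\sigma_\flat(\gamma)=\frac{n\gamma-n-3}{2\,(3\gamma-1)}
\end{equation*}
(Theorem \ref{Inflation}). As $\sigma_2\le0$ for these powers, Tao's conjecture is false, even for the defocusing equation. The cause is a thin beam whose inner interference pattern beats in time, so that the local mean of $F(u)$ radiates at a much lower frequency.

For example, let $n=4$ and $\gamma=\frac95$. Then $\sigma_1=\frac5{94}$, the threshold is $\sigma_c=\frac1{26}$, the conjectured value was $0$, and norm inflation occurs for $0\le\sigma<\frac1{44}$.

One question is left open. When $\gamma_1<\gamma<\gamma_*$, we do not determine the threshold for merely continuous dependence, nor the threshold for an individual pure power.

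\section{Spherical analysis and local averages}\label{Spherical}

Throughout the paper $n\ge4$ and $P=\partial_t^2+D^2$. A \emph{free wave} is a solution of $Pu=0$. We write $\Hn=\mathrm G/\mathrm K$, with $\mathrm G=\mathrm{SO}(1,n)_0$ and origin $o$, and we set $D_0=\sqrt{-\Delta-\rho^2}$. The operator $m(D_0)$ has the radial kernel
\begin{equation}\label{inversion}
k(r)=\mathrm{const.}\int_0^\infty m(\lambda)\,\varphi_\lambda(r)\,|\mathbf c(\lambda)|^{-2}\,d\lambda ,
\end{equation}
where $\mathbf c(\lambda)=\mathrm{const.}\,\Gamma(i\lambda)/\Gamma(i\lambda+\rho)$. The spherical functions are given by Mehler's formula (see \cite{Ko})
\begin{equation}\label{Mehler}
\varphi_\lambda(r)=\mathrm{const.}\,(\sinh r)^{2-n}\int_{-r}^r(\cosh r-\cosh s)^{\rho-1}e^{i\lambda s}\,ds .
\end{equation}

\begin{lemma}\label{symbol}
For $\lambda\ge\lambda_0>0$ we have $\varphi_\lambda(r)=\sum_\pm e^{\pm i\lambda r}a_\pm(\lambda,r)$, where $|\partial_\lambda^ja_\pm|\lesssim\lambda^{-j}(1+\lambda\sinh r)^{-\rho}$ for every $j\ge0$.
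\end{lemma}

\begin{proof}
If $r\le1$, \eqref{Mehler} reads $\int_{-1}^1(1-v^2)^{\rho-1}b(r,v)\,e^{i\lambda rv}dv$ with $b$ smooth. Separate the endpoints by a partition of unity. Each piece is $e^{\pm i\lambda r}$ times a symbol of order $-\rho$ in $\lambda r$. If $r\ge1$, use the Harish--Chandra expansion
\begin{equation*}\textstyle
\varphi_\lambda(r)=(2\sinh r)^{-\rho}\sum_\pm\mathbf c(\pm\lambda)\,e^{\pm i\lambda r}\sum_{k\ge0}\Gamma_k(\pm\lambda)\,e^{-2kr},
\end{equation*}
where $\Gamma_0=1$ and $|\partial_\lambda^j\Gamma_k(\lambda)|\lesssim k^{C}(1+|\lambda|)^{-j-1}$ for $k\ge1$ \cite[Lemma 2.1]{AP}.
\end{proof}

We shall use two linear estimates from \cite{AP}. Set $\delta(q)=\frac12-\frac1q$. A couple $(p,q)\in[2,\infty)\times(2,\infty)$ is \emph{admissible} if $\frac1p\ge\rho\,\delta(q)$. For admissible couples and $s\in\R$, \cite[Theorem 5.2]{AP} gives
\begin{multline}\label{Str}
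\|u\|_{L^pH^{s-\frac{n+1}2\delta(q),\,q}}+\sup\nolimits_t\|u[t]\|_{\HH^s}\\
\lesssim\|u[0]\|_{\HH^s}+\|Pu\|_{L^{\tilde p'}H^{s-1+\frac{n+1}2\delta(\tilde q),\,\tilde q'}} .
\end{multline}
The endpoint couple is $(2,q_0)$, where
\begin{equation*}\textstyle
q_0=\frac{2(n-1)}{n-3},\qquad\sigma_0=\frac1{q_0},\qquad\frac{n+1}2\,\delta(q_0)=1-\sigma_0 .
\end{equation*}
Secondly, if $m\in C_c^\infty(\R)$ is even and $2<q<\infty$, then
\begin{equation}\label{low}
\|m(D_0)\,e^{itD}\|_{L^{q'}\to L^q}\lesssim(1+|t|)^{-3/2}.
\end{equation}
This is the low frequency part of \cite[Theorems 3.1, 4.2 and 4.3]{AP}, whose proof uses no other property of $m$.

Let $\A_M$ be the operator of averaging over balls of radius $1/M$, where $M\ge1$, and set
\begin{equation*}
[u]_{M,a}=(\A_M|u|^a)^{1/a}.
\end{equation*}
Up to Section \ref{WP}, the letters $M,M',N$ range over $\{1,2,4,\dots\}$. Let $\Pi_N$ be the spectral projection of $D_0$ on $(N/2,N]$, or on $[0,1]$ if $N=1$. By \eqref{Mehler}, $\varphi_\lambda(r)\ge(\cos1)\,\varphi_0(r)\gtrsim1$ when $\lambda\le M$ and $r\le1/M$. The multiplier of $\A_M$ is an average of such values, so
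\begin{equation}\label{invert}
\|\Pi_Mf\|_{L^2}\lesssim\|\Pi_M\A_Mf\|_{L^2}.
\end{equation}

\section{Kernel estimates}\label{Kernel}

For $\beta\in C_c^\infty(0,\infty)$, let $k_{N,t}$ be the kernel of $K_{N,t}=\beta(D_0/N)\,e^{itD}$. The bounds below are uniform for $\beta$ in a bounded subset of $C_c^\infty(0,\infty)$.

\begin{theorem}\label{kernel}
There is $c_0\in(0,\frac12]$ such that, for every $J\ge0$,
\begin{itemize}
\item[(i)] $|k_{N,t}(r)|\lesssim N^n(1+N|t|)^{-J}$ if $r\le c_0|t|$,
\item[(ii)] $|k_{N,t}(r)|\lesssim N^n(1+N|t|)^{-\rho}(1+|t|)^{-J}\bigl(1+N\bigl|r-|t|\bigr|\bigr)^{-2}$ for all $r\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Insert Lemma \ref{symbol} in \eqref{inversion}. We get two integrals over $\lambda\asymp N$, with phases $\phi_\pm=t\sqrt{\lambda^2+\kappa^2}\pm r\lambda$. The $j$th derivatives of their amplitudes are $\mathrm O(N^{n-1-j}(1+N\sinh r)^{-\rho})$.

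Choose $c_0$ so that $\lambda/\sqrt{\lambda^2+\kappa^2}\ge2c_0$ on the supports. If $r\le c_0|t|$, then $|\phi_\pm'|\ge c_0|t|$ and $|\phi_\pm^{(j)}|\lesssim|t|N^{1-j}$. Repeated integration by parts gives (i), and hence (ii) in this region.

If $r\ge c_0|t|$, move the factor $e^{it(\sqrt{\lambda^2+\kappa^2}-\lambda)}$ into the amplitude. Its $j$th derivative is $\mathrm O(N^{-j}(1+|t|)^j)$. Two integrations by parts against $e^{i(t\pm r)\lambda}$ give
\begin{equation*}
|k_{N,t}(r)|\lesssim N^n(1+N\sinh r)^{-\rho}(1+|t|)^2\bigl(1+N\bigl|r-|t|\bigr|\bigr)^{-2}.
\end{equation*}
This implies (ii), as $\sinh r\ge\sinh(c_0|t|)$.
\end{proof}

From now on $h(t)=|t|^{-\rho}(1+|t|)^{-J}$, with $J$ as large as we wish.

\begin{corollary}\label{average}
For every ball $B$ of radius $1/M$ and every $y\in\Hn$,
\begin{equation*}
\frac1{|B|}\int_B|k_{N,t}(d(x,y))|\,dx\lesssim MN^\rho h(t).
\end{equation*}
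\end{corollary}

\begin{proof}
The part of a sphere $\partial B(y,r)$ inside $B$ lies on the boundary of a convex subset of $B$. The nearest point projection on a convex set does not increase distances. Hence this part has area at most $|\partial B|\lesssim M|B|$. Now integrate Theorem \ref{kernel}.ii in $r$ and note that $n-\rho-1=\rho$.
\end{proof}

\section{Dispersive estimates}\label{Dispersive}

Equip $B_M=B(o,1/M)$ with its normalized measure and set
\begin{equation*}
I_Mu(g,y)=u(g\cdot y)\qquad(g\in\mathrm G,\ y\in B_M).
\end{equation*}
In this section $L^qL^a$ stands for $L^q(\mathrm G;L^a(B_M))$. With the usual normalization of the Haar measure, $\|I_Mu\|_{L^qL^a}=\|[u]_{M,a}\|_{L^q}$. In particular, $I_M$ is an isometry from $L^2$ into $L^2L^2$.

\begin{theorem}\label{disp}
Let $1<a<2<q<\infty$ and $\delta=\delta(q)$. The norm of $I_MK_{N,t}I_{M'}^*$ from $L^{q'}L^{a'}$ to $L^qL^a$ is bounded by a constant times
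\begin{equation}\label{disp1}\textstyle
(MM')^\delta\,\min\bigl\{\frac M{M'},\frac{M'}M\bigr\}^{(\frac2a-1)\delta}\,\bigl(N^\rho h(t)\bigr)^{2\delta}.
\end{equation}
If $M=M'$ and $0<\eps\le1$, it is also bounded by a constant times
\begin{equation}\label{disp2}
M^{2n\delta}\,\bigl((N/M^2)^\rho h(t)\bigr)^{2\eps\delta}.
\end{equation}
\end{theorem}

\begin{proof}
We have
\begin{equation*}
(I_MK_{N,t}I_{M'}^*\Phi)(g,\cdot)=\int_{\mathrm G}K^{g,g'}\Phi(g',\cdot)\,dg',
\end{equation*}
where $K^{g,g'}$ is the operator from $B_{M'}$ to $B_M$ with kernel $k_{N,t}(d(gy,g'y'))$. By Corollary \ref{average}, its norm is $\mathrm O(MN^\rho h)$ on $L^1$ and $\mathrm O(M'N^\rho h)$ on $L^\infty$. Thus, for $1\le b\le\infty$,
\begin{equation*}
\|I_MK_{N,t}I_{M'}^*\|_{L^1L^b\to L^\infty L^b}\lesssim M^{1/b}M'^{\,1/b'}N^\rho h(t).
\end{equation*}
Take $b=a$ if $M\le M'$, and $b=a'$ otherwise. Interpolate, with weight $2\delta$ on this bound, with the uniform bound on $L^2L^2$. The resulting inner exponent lies in $[a,a']$, so H\"older's inequality on the balls gives \eqref{disp1}.

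Let $M=M'$ and $b=2$. As $K_{N,t}$ is bounded on $L^2$, we also have $\|K^{g,g'}\|\lesssim M^n$. Hence
\begin{equation*}
\|K^{g,g'}\|\lesssim M^n\min\{1,(N/M^2)^\rho h(t)\},
\end{equation*}
and \eqref{disp2} follows in the same way.
\end{proof}

\section{Strichartz estimates}\label{Strichartz}

\subsection{Averages over small balls}

\begin{theorem}\label{twoscale}
Let $1<a<2<q<\infty$, $2\le p<\infty$ and $\delta=\delta(q)$, with $\rho\,\delta<\frac1p$. Assume that $\sigma,\mu>0$ satisfy
\begin{equation}\label{cond}\textstyle
\mu+\sigma\ge\frac{n+1}2\,\delta\qquad\text{and}\qquad\mu+2\sigma\ge n\,\delta .
\end{equation}
Then
\begin{equation*}
\sum\nolimits_MM^{-2\mu}\,\bigl\|[e^{itD}f]_{M,a}\bigr\|_{L^p(\R;L^q)}^2\lesssim\|f\|_{H^\sigma}^2 .
\end{equation*}
\end{theorem}

Equality is allowed in both conditions \eqref{cond} at once.

\begin{proof}
Set $f_N=\Pi_Nf$, $u_N=e^{itD}f_N$ and $c_N=N^\sigma\|f_N\|_{L^2}$. Take $\beta$ real and equal to $1$ on $[\frac12,1]$, so that $u_N=K_{N,t}f_N$ for $N\ge2$.

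Apply the $TT^*$ method to $f\mapsto(M^{-\delta}I_MK_{N,t}f)_M$. Since $\rho\delta<\frac1p$, we have $h^{2\delta}\in L^{p/2}(\R)$. We may therefore combine \eqref{disp1}, for $\beta^2$, with Young's inequality in $t$ and Schur's test in $(M,M')$. This gives
\begin{equation}\label{S1}
\sum\nolimits_M(MN^\rho)^{-2\delta}\,\|[u_N]_{M,a}\|_{L^pL^q}^2\lesssim\|f_N\|_{L^2}^2\qquad(N\ge2).
\end{equation}
For a single $M$, \eqref{disp2} gives similarly, for every small $\eps>0$,
\begin{equation}\label{S2}
\|[u_N]_{M,a}\|_{L^pL^q}\lesssim M^{n\delta}(N/M^2)^{\eps}\,\|f_N\|_{L^2}\qquad(N\ge2).
\end{equation}
For each $M$ we split $\sum_Nu_N$ into three parts.

\smallskip\noindent
\textit{Estimate 1}: $N\le M$. By \eqref{Str} and \eqref{cond},
\begin{equation*}
M^{-\mu}\|[u_N]_{M,a}\|_{L^pL^q}\le M^{-\mu}\|u_N\|_{L^pL^q}\lesssim(N/M)^\mu c_N .
\end{equation*}
By Schur's test, the sum over $N\le M$ is bounded in $\ell^2_M$ by $C\|f\|_{H^\sigma}$.

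\smallskip\noindent
\textit{Estimate 2}: $N>M^2$. By \eqref{S2} and \eqref{cond},
\begin{equation*}
M^{-\mu}\|[u_N]_{M,a}\|_{L^pL^q}\lesssim(M^2/N)^{\sigma-\eps}c_N .
\end{equation*}
Take $\eps<\sigma$ and apply Schur's test again.

\smallskip\noindent
\textit{Estimate 3}: $M<N\le M^2$. Define $q_\pm$ by $\delta(q_\pm)=\delta\pm\eps$, with $\eps$ so small that \eqref{S1} holds for both exponents. Set
\begin{equation*}
c_{M,N}=\sum\nolimits_\pm(MN^\rho)^{-\delta\mp\eps}\,\|[u_N]_{M,a}\|_{L^pL^{q_\pm}},
\end{equation*}
so that $\sum_Mc_{M,N}^2\lesssim\|f_N\|_{L^2}^2$. Apply Lemma A.1 at each time, with $R_N=(MN^\rho)^\eps$, and then Minkowski's inequality in $t$. We obtain
\begin{equation*}
M^{-2\mu}\,\Bigl\|\sum_{M<N\le M^2}[u_N]_{M,a}\Bigr\|_{L^pL^q}^2
\lesssim\sum_{M<N\le M^2}M^{-2\mu}(MN^\rho)^{2\delta}\,c_{M,N}^2 .
\end{equation*}
Conditions \eqref{cond} say that $M^{-\mu}(MN^\rho)^\delta\le N^\sigma$ for $N=M$ and for $N=M^2$. The same is then true in between, and we conclude by summing in $M$.
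\end{proof}

The next estimate is its counterpart for source terms.

\begin{lemma}\label{dual}
For every $\sigma\in\R$,
\begin{equation*}
\Bigl\|\int_\R e^{\pm isD}G(s)\,ds\Bigr\|_{H^{\sigma-1}}^2\lesssim\sum\nolimits_MM^{2(\sigma-\sigma_0)}\,\bigl\|\A_M|G|\bigr\|_{L^2L^{q_0'}}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The operator $\A_M$ commutes with $D$. By \eqref{invert} and the dual of the homogeneous endpoint estimate \eqref{Str},
\begin{equation*}\textstyle
\|\Pi_M\int e^{\pm isD}G(s)\,ds\|_{L^2}\lesssim M^{1-\sigma_0}\|\A_MG\|_{L^2L^{q_0'}} .
\end{equation*}
Multiply by $M^{\sigma-1}$ and sum the squares.
\end{proof}

\subsection{Averages over unit balls}

Using a maximal $1$--separated set, partition $\Hn$ into cells $Q$, each lying between two concentric balls of radii $\frac12$ and $1$. Let $E^{q,a}=\ell^q_Q(L^a(Q))$ be the associated amalgam spaces (see \cite{T,KKS} for their use on $\Rn$). They increase with $q$ and decrease with $a$, and $E^{q,q}=L^q$.

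\begin{theorem}\label{amalgam}
Let $b=\frac{2n}{n-3}$, $2<q<\infty$ and $\tau\in\R$. Then
\begin{align}
\|D^{-1}e^{itD}f\|_{L^2([\tau,\tau+1];E^{2,b})}&\lesssim\|f\|_{L^2},\label{E1}\\
\|D^{-1}e^{itD}f\|_{L^2([\tau,\tau+1];E^{q,b})}&\lesssim(1+|\tau|)^{-3/2}\,\|f\|_{E^{q',2}}.\label{E2}
\end{align}
\end{theorem}

\begin{proof}
As $\frac n{q_0}-\frac nb=\sigma_0$, \eqref{Str} and the Sobolev embedding give $\|v\|_{L^2L^b}\lesssim\|v[\tau]\|_{\HH^1}$ for free waves. By finite propagation speed, the restriction of $v$ to $[\tau,\tau+1]\times Q$ depends only on $v[\tau]$ within distance $1$ of $Q$. Cutting off the data and summing the squares over $Q$, we get \eqref{E1}.

This implies \eqref{E2} for bounded $\tau$, so let $|\tau|$ be large. Take a smooth dyadic partition $1=m(\lambda)+\sum_{N\ge2}\beta(\lambda/N)$ of $[0,\infty)$. The contribution of $m$ is handled by \eqref{low}, applied to $(\lambda^2+\rho^2)^n(\lambda^2+\kappa^2)^{-1/2}m(\lambda)$. Indeed $E^{q',2}\subset L^{q'}$, and $H^{2n,q}\subset E^{q,\infty}$ by local Sobolev embeddings.

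It remains to treat $v=\sum_{N\ge2}v_N$, where $v_N=\beta(D_0/N)D^{-1}e^{itD}f$. By interpolation with \eqref{E1}, it suffices to prove for every $J$ that
\begin{equation}\label{E3}
\|v\|_{L^2([\tau,\tau+1];E^{\infty,b})}\lesssim|\tau|^{-J}\|f\|_{E^{1,2}} .
\end{equation}
We may assume that $f$ is supported in one cell, contained in $B(o,1)$. Let $R=c_0|\tau|/2$. On $B(o,R)$, Theorem \ref{kernel}.i gives $|v|\lesssim|\tau|^{-J}\|f\|_{L^2}$.

Outside this ball we use the rotation fields $\Omega$ about $o$, as in Klainerman's vector field method. They commute with $D$. In polar coordinates, the volume density is $\gtrsim e^{2\rho R}$ for $r\ge R-1$. Apply the Sobolev inequality on balls of radius $1/N$ in the cylinder $\R\times\mathbb S^{n-1}$. For $s=\infty$, and then for $q_0\le s\le\infty$ by H\"older's inequality, we get
\begin{equation*}
\|v_N(t)\|_{L^s(r\ge R)}\lesssim(N^ne^{-2\rho R})^{\frac1{q_0}-\frac1s}\sum_{j+|\alpha|\le n}N^{-j-|\alpha|}\,\|\partial_r^j\Omega^\alpha v_N(t)\|_{L^{q_0}} .
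\end{equation*}
Since $|\partial_r^jw|\le|\nabla^jw|$, the estimate \eqref{Str} bounds the $L^2_t$ norm of the last sum by $CN^{-\sigma_0}c_N$, where
\begin{equation*}
c_N=\sum\nolimits_{|\alpha|\le n}N^{-|\alpha|}\,\|\beta(D_0/N)\,\Omega^\alpha f\|_{L^2}.
\end{equation*}
As $f$ is supported in $B(o,1)$, we have $\sum_Nc_N^2\lesssim\sum_\alpha\|\Omega^\alpha f\|_{H^{-|\alpha|}}^2\lesssim\|f\|_{L^2}^2$. Take $\frac1s=\frac1b\pm\eps<\frac1{q_0}$. Then, for some $c>0$,
\begin{equation*}
\|v_N\|_{L^2L^s(r\ge R)}\lesssim e^{-cR}N^{\mp n\eps}c_N .
\end{equation*}
Lemma A.1 now gives $\|v\|_{L^2L^b(r\ge R)}\lesssim e^{-cR}\|f\|_{L^2}$. This proves \eqref{E3}.
\end{proof}

\section{Global well--posedness}\label{WP}

\begin{theorem}\label{GWP}
Let $n\ge4$, $\kappa>0$, $1<\gamma\le\gamma_4$ and $\sigma=\sigma_c(\gamma)$. Assume that $F$ satisfies \eqref{F}. Then, for all sufficiently small data in $\HH^\sigma(\Hn)$, the equation \eqref{NLKG} has a global solution with $u[\,\cdot\,]\in C(\R;\HH^\sigma)$. It is unique in a small ball of the Banach space $Y$ given in the proof. If $\gamma>\gamma_1$, two such solutions satisfy
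\begin{equation}\label{Lip}
\|u[t]-\tilde u[t]\|_{\HH^\sigma}\le C\,\|u[0]-\tilde u[0]\|_{\HH^\sigma}\qquad\forall\;t\in\R .
\end{equation}
If $\gamma\le\gamma_1$, so that $\sigma=0$, the same holds with $C(1+|t|)$ instead of $C$.
\end{theorem}

\begin{proof}
We look for Banach spaces $Y$ and $Z$ such that the solution of $Pu=G$ given by Duhamel's formula satisfies
\begin{equation}\label{lin}
\|u\|_Y\lesssim\|u[0]\|_{\HH^\sigma}+\|G\|_Z,
\end{equation}
and such that
\begin{equation}\label{nonlin}
\|F(u)-F(v)\|_Z\lesssim\bigl(\|u\|_Y^{\gamma-1}+\|v\|_Y^{\gamma-1}\bigr)\|u-v\|_Y .
\end{equation}
For small data, the Duhamel map is then a contraction of a small ball of $Y$. Its fixed point $u\in Y$, and hence $F(u)\in Z$, are Lipschitz functions of the data. It will remain to bound $u[t]$ in $\HH^\sigma$ in terms of $\|G\|_Z$.

\smallskip\noindent
$\bullet$ \textit{Case 1}: $1<\gamma\le\gamma_1$. Take $q=\gamma+1$, $b=\frac{2n}{n-3}$ and
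\begin{equation*}
Y=L^\infty(\R;E^{q,2}),\qquad Z=L^\infty(\R;E^{q',b'}).
\end{equation*}
Since $\gamma q'=q$ and $\gamma b'=2\gamma/\gamma_1\le2$, \eqref{nonlin} follows from H\"older's inequality. Free waves satisfy \eqref{lin} because $L^2\subset E^{q,2}$. By \eqref{E2},
\begin{equation*}
\Bigl|\int_0^t\bigl\langle G(s),\tfrac{\sin(t-s)D}Df\bigr\rangle\,ds\Bigr|
\lesssim\sum\nolimits_{j\in\mathbb Z}(1+|j|)^{-3/2}\,\|G\|_Z\,\|f\|_{E^{q',2}},
\end{equation*}
which gives \eqref{lin} by duality. In the same way, \eqref{E1} shows that
\begin{equation*}\textstyle
\|\int_Ie^{\pm isD}G(s)\,ds\|_{H^{-1}}\lesssim|I|^{1/2}\|G\|_Z
\end{equation*}
for intervals of length $|I|\le1$. This gives continuity in $\HH^0$ and the factor $1+|t|$.

\smallskip\noindent
$\bullet$ \textit{Case 2}: $\gamma_1<\gamma<\gamma_2$. We have the identity
\begin{equation}\label{cross}\textstyle
(2\gamma-1)(\sigma_*-\sigma_2)=1-\frac\gamma2-\sigma_2 .
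\end{equation}
Its right side decreases with $\gamma$ and vanishes at $\gamma_*$. Thus $\sigma_c(\gamma_2)=\sigma_2(\gamma_2)=\sigma_0$, and $0<\sigma<\sigma_0$. Set
\begin{equation*}\textstyle
a=\gamma,\qquad p=2\gamma,\qquad q=\gamma q_0'=\frac{2(n-1)}{n+1}\,\gamma,\qquad\mu=\frac{\sigma_0-\sigma}\gamma>0 .
\end{equation*}
Let us check the assumptions of Theorem \ref{twoscale}. We have $a<2$ because $\gamma_2<2$, and $q>2$ because $\gamma_1>\frac{n+1}{n-1}$. The condition $\rho\,\delta(q)<\frac1p$ amounts to $\gamma<\gconf$. Finally \eqref{cond} holds, because
\begin{align*}
\gamma\,\bigl(\mu+\sigma-\tfrac{n+1}2\,\delta(q)\bigr)&=(\gamma-1)(\sigma-\sigma_2),\\
\gamma\,\bigl(\mu+2\sigma-n\,\delta(q)\bigr)&=(2\gamma-1)(\sigma-\sigma_*).
\end{align*}
Take $Y=L^{2\gamma}(\R;\mathcal Y)$ and $Z=L^2(\R;\mathcal Z)$, where
\begin{equation*}
\|u\|_{\mathcal Y}^{2\gamma}=\sum_M\bigl(M^{-\mu}\|[u]_{M,\gamma}\|_{L^q}\bigr)^{2\gamma},\qquad
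\|G\|_{\mathcal Z}^2=\sum_MM^{-2\gamma\mu}\bigl\|\A_M|G|\bigr\|_{L^{q_0'}}^2 .
\end{equation*}
As $\A_M(|u|^{\gamma-1}|w|)\le[u]_{M,\gamma}^{\gamma-1}[w]_{M,\gamma}$, H\"older's inequality in $x$, $M$ and $t$ gives \eqref{nonlin}. Theorem \ref{twoscale} and the inclusion $\ell^2\subset\ell^{2\gamma}$ give \eqref{lin} for free waves. Together with Lemma \ref{dual}, they show that
\begin{equation*}
G\longmapsto\int_\R D^{-1}e^{\pm i(t-s)D}G(s)\,ds
\end{equation*}
is bounded from $Z$ to $Y$. Since $2\gamma>2$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the integral to $s$ between $0$ and $t$. This proves \eqref{lin}. Lemma \ref{dual}, applied to restrictions of $G$ to time intervals, gives continuity in $\HH^\sigma$ and \eqref{Lip}.

\smallskip\noindent
$\bullet$ \textit{Case 3}: $\gamma_2\le\gamma\le\gamma_4$. This case is \cite[Theorem 6.1]{AP}. It is proved there by the same scheme, in a space $Y=CH^\sigma\cap C^1H^{\sigma-1}\cap L^pL^q$, which gives \eqref{Lip} as well.
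\end{proof}

\begin{remark}
On $\Rn$ and for $|t|\le1$, Theorem \ref{kernel} is classical and \eqref{Str} is due to Keel and Tao \cite{KT}. The proof of Case 2 then applies on any short time interval on which the free solution is small in $Y$. For $\gamma=\gamma_*$, this gives local well--posedness at the endpoint left open in \cite[Theorem 1.2]{T}.
\end{remark}

\section{Ill--posedness}\label{IP}

In this section we work either on $\Hn$, or on $\Rn$ with $D_0=\sqrt{-\Delta}$, $D^2=-\Delta+\kappa^2$ and $\kappa\ge0$.

\begin{theorem}\label{Sharp}
Let $n\ge4$, $\gamma>1$, $\sigma<\sigma_c(\gamma)$ and $K\ge1$.
\begin{itemize}
\item[(i)] If $\sigma<\max\{0,\sigma_2,\sigma_3\}$, let $F(u)=i\,(\Re u)_+^\gamma$. There exist $0<t\le1/K$ and a solution $u$ of \eqref{NLKG} on $[0,t]$, with data in $C_c^\infty$, such that
\begin{equation}\label{NI}
\|u[0]\|_{\HH^\sigma}<1/K\qquad\text{and}\qquad\|u[t]\|_{\HH^\sigma}>K .
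\end{equation}
\item[(ii)] Otherwise, let $F(u)=i\,|u|^{\gamma-1}|\Im u|$. There exist $0<t\le1/K$ and two solutions $u_0,u_1$ on $[0,t]$, with data in $C_c^\infty$ of norm less than $1/K$ in $\HH^\sigma$, such that
\begin{equation*}
\|u_1[t]-u_0[t]\|_{\HH^\sigma}>K\,\|u_1[0]-u_0[0]\|_{\HH^\sigma}.
\end{equation*}
\end{itemize}
\end{theorem}

Both nonlinearities satisfy \eqref{F}. Part (i) adapts the concentration and scaling examples of \cite{LS} and the transfer from high to low frequencies used in \cite{CCT} for $\sigma<0$. To our knowledge, part (ii) and the next result are new on $\Rn$ too.

\begin{theorem}\label{Inflation}
Let $n\ge4$ and $F(u)=\pm|u|^\gamma$ or $F(u)=\pm|u|^{\gamma-1}u$. Assume that
\begin{equation}\label{range}\textstyle
\max\bigl\{0,\frac{2n}{n+1}\,\sigma_2(\gamma)\bigr\}\le\sigma<\sigma_\flat(\gamma).
\end{equation}
Then, for every $K\ge1$, some real solution with data in $C_c^\infty$ satisfies \eqref{NI} at a time $0<t\le1/K$.
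\end{theorem}

\subsection{Local theory}

Time runs over $[0,T]$, with $T\le1$. All data for \eqref{NLKG} will be supported in a fixed compact set, and hence so will the solutions. In Theorem \ref{Sharp}.i, $\Re u$ is a free wave and $\Im u$ solves a linear equation, so $u$ is explicit.

In the other cases we shall have $\gamma<\gamma_2$. Define
\begin{equation*}\textstyle
\NN=L^2L^{q_0'},\qquad S=L^{p_1}L^{q_1},\qquad\frac1{p_1}=\frac12-\frac2{n+1},\qquad\frac1{q_1}=\frac1{q_0'}-\frac2{n+1},
\end{equation*}
and let $\|\cdot\|_*$ be the space--time $L^{(n+1)/2}$ norm. The couple $(p_1,q_1)$ is admissible and $\frac{n+1}2\delta(q_1)=\sigma_0$. By \eqref{Str} and H\"older's inequality,
\begin{equation}\label{pert}
\begin{gathered}
\|w\|_S+\sup\nolimits_t\|w[t]\|_{\HH^{\sigma_0}}\lesssim\|w[0]\|_{\HH^{\sigma_0}}+\|Pw\|_\NN,\\
\|Ww\|_\NN\le\|W\|_*\|w\|_S .
\end{gathered}
\end{equation}
The condition $\gamma<\gamma_2$ means that $(\gamma-1)\frac{n+1}2<q_1$. As $q_1<p_1$, we have $\||u|^{\gamma-1}\|_*\lesssim T^c\|u\|_S^{\gamma-1}$ on compact sets, with $c>0$. Contraction in $S$ thus gives a unique compactly supported local solution, which is the one meant above. By \eqref{pert} on short subintervals, it continues as long as $\||u|^{\gamma-1}\|_*$ is finite.

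Our lower bounds come from duality. If $w[0]=0$ and $v$ is a free wave, Green's formula gives
\begin{equation}\label{Green}
\Bigl|\int_0^T\!\!\int Pw\;\bar v\;dx\,dt\Bigr|\lesssim\|w[T]\|_{\HH^\sigma}\,\|v[T]\|_{\HH^{1-\sigma}} .
\end{equation}

\subsection{Radiation from a thin tube}

We use coordinates $(r,y)\in\R\times\R^{n-1}$ in which the metric is $dr^2+\ell(r)^{-1}|dy|^2$. Here $\ell(r)=e^{-2r}$ on $\Hn$ and $\ell=1$ on $\Rn$. The volume is $\ell^{-\rho}dr\,dy$ and
\begin{equation}\label{conj}
\ell^{-\rho/2}P\,\ell^{\rho/2}=\partial_t^2-\partial_r^2-\ell(r)\Delta_y+\kappa^2 .
\end{equation}
Set $\xi=r-t$, $z=(M\xi,My)$ and $\Lambda(r)=\int_0^r\ell$. Let $\chi\in C_c^\infty(\Rn)$ be nonzero, with $0\le\chi\le\frac12$ and with support in a small ball about $0$.

Let $\vartheta$ and $\nu$ be smooth real functions on $[0,1]$, with $\vartheta'(0)=1$ and $|\nu|\le1$. Let $\Gamma(s,\phi,\phi',\psi)$ be a continuous function on $[0,\frac12]\times(\R/2\pi\mathbb Z)^3$ which vanishes for $s=0$. Denote by $\widehat\Gamma(s)$ the mean of $\Gamma e^{-2i\psi}$ over the three angles. Consider the sources
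\begin{equation*}
G_M=\ell(t)^{\gamma\rho/2}\;\Gamma\bigl(\chi(z),\,N\xi,\,\eta y_1,\,M\vartheta(t)+\nu(t)z_1\bigr),
\end{equation*}
where $N/M\to\infty$ and $\eta/M\to\infty$ as $M\to\infty$. They are bounded and live in the tube $|z|\le1$, so that $\|G_M\|_\NN\lesssim T^{1/2}M^{-n/q_0'}$.

\begin{lemma}\label{radiation}
Assume that $\widehat\Gamma(s)$ is real and nonzero for $s>0$, and that the support of $\chi$ is small enough, depending on $\vartheta$. There are $c,T_0>0$ with the following property. If $T\le T_0$ is fixed and $M$ is large, then
\begin{equation*}
w[0]=0\quad\text{and}\quad\|Pw-G_M\|_\NN\le c\,T^{1/2}M^{-n/q_0'}
\end{equation*}
imply $\|w[T]\|_{\HH^\sigma}\ge c\,T^{1/2}M^{\sigma-\frac{n+3}2}$.
\end{lemma}

\begin{proof}
Let $v_M$ and $\Psi$ be given by Lemma B.2. Take $T_0$ so small that $\vartheta'>0$ on $[0,T_0]$. The phases $N\xi$, $\eta y_1$ and $M\vartheta(t)$ oscillate in the independent variables $z_1$, $z_2$ and $t$, at rates tending to infinity. Approximate $\Gamma$ uniformly by trigonometric polynomials in the angles. The Riemann--Lebesgue lemma then gives
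\begin{equation*}
M^n\!\int_0^T\!\!\int G_M\,\bar v_M\longrightarrow\int_0^T\!\!\int_{\Rn}\ell(t)^{\frac{\gamma\rho}2-\rho}\;\widehat\Gamma(\chi(z))\;e^{2i\nu(t)z_1}\,\overline{\Psi(t,z)}\;dz\,dt .
\end{equation*}
The function $\widehat\Gamma$ has constant sign, and $\Psi$ is continuous with $\Psi(0,0)>0$. If $T_0$ and the support of $\chi$ are small, the limit has therefore modulus at least $2c_1T$, with $c_1>0$ independent of $T$.

On the other hand, \eqref{Str} and Lemma B.2 give
\begin{equation*}
\|v_M\|_{L^2L^{q_0}}\lesssim T^{1/2}M^{1-\sigma_0-\rho}=T^{1/2}M^{-n/q_0}.
\end{equation*}
Hence $|\iint Pw\,\bar v_M|\ge c_1TM^{-n}$ if $c$ is small and $M$ is large. We conclude by \eqref{Green}, since $\|v_M[T]\|_{\HH^{1-\sigma}}\lesssim T^{1/2}M^{1-\sigma-\rho}$.
\end{proof}

\subsection{Construction of the counterexamples}

The \emph{beams} below are the free waves of Lemma B.1, and $\eps>0$ is a small fixed number.

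\begin{proof}[Proof of Theorem \ref{Sharp}.i]
Let $U$ be a beam with $\omega=0$. Set $\mathcal V=(ML^{n-1})^{-1}$ and $A=N^{-\sigma-\eps}\mathcal V^{-1/2}$. Then $AU[t]\to0$ in $\HH^\sigma$ as $N\to\infty$. The solution with data $AU[0]$ is $AU+iw$, where $Pw=A^\gamma U_+^\gamma$ and $w[0]=0$.

If $\sigma<0$, take $M=L=1$. Apply \eqref{Green} with a fixed smooth free wave $v$ such that $v\ge1$ on the support of $U$ for small times. For small fixed $T$ we get $\|w[T]\|_{\HH^\sigma}\gtrsim TA^\gamma\to\infty$.

Otherwise take $M=N^{1-\eps}$ and $v=U$. As $\iint U_+^{\gamma+1}\gtrsim T\mathcal V$, \eqref{Green} gives
\begin{equation*}
\|w[T]\|_{\HH^\sigma}\gtrsim T\,N^{-1-(\gamma-1)\sigma-\gamma\eps}\,\mathcal V^{-\frac{\gamma-1}2}.
\end{equation*}
For $L=M^{1/2}$ and $T=1/K$, the right side has size $N^{(\gamma-1)(\sigma_2-\sigma)-\mathrm O(\eps)}$. For $L=M$ and $T=1/M$, it has size $N^{(\gamma-1)(\sigma_3-\sigma)-\mathrm O(\eps)}$. One of these tends to infinity.
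\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}.ii]
Here $\max\{0,\sigma_2\}\le\sigma<\sigma_*$, so $\gamma<\gamma_*<2$ by \eqref{cross}. Let $U$ be the beam on $[0,1]$ with $L=M$, $N=M^{2+\eps}$ and $\omega=0$. Set
\begin{equation*}
A=M^{\frac n2-\eps}N^{-\sigma}\qquad\text{and}\qquad W=|AU|^{\gamma-1}.
\end{equation*}
Then $AU[0]\to0$ in $\HH^\sigma$. Moreover $\|W\|_*\lesssim A^{\gamma-1}M^{-\frac{2n}{n+1}}\to0$, because
\begin{equation*}\textstyle
(\gamma-1)\bigl(\frac n2-2\sigma\bigr)\le\frac n{n+1}\,(\gamma-1)\bigl(\frac{n+1}2-2\sigma\bigr)\le\frac{2n}{n+1}.
\end{equation*}
By \eqref{conj}, $\ell(r)^{\rho/2}\cos\bigl(\frac12Mr+t\sqrt{M^2/4+\kappa^2}\,\bigr)$ is a free wave. Its phase is $Mt+\frac12z_1+\mathrm O(M^{-1})$. By cutting off its data far away, we get a compactly supported free wave $V$ which agrees with it on the support of $U$.

For $j=0,1$, set $V_j=V+jU$. Let $u_j$ be the solution with data $AU[0]+i\theta V_j[0]$, where $\theta>0$ is very small depending on $M$. Then
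\begin{equation*}
u_j=AU+i\theta\,(V_j+w_j),\qquad Pw_j=|u_j|^{\gamma-1}|V_j+w_j|,\qquad w_j[0]=0 .
\end{equation*}
As long as $\||u_j|^{\gamma-1}\|_*$ stays below a small constant, \eqref{pert} gives $\|V_j+w_j\|_S\le C_M$, with $C_M$ independent of $\theta$. We also have
\begin{equation*}
0\le|u_j|^{\gamma-1}-W\le\theta^{\gamma-1}|V_j+w_j|^{\gamma-1}.
\end{equation*}
By a continuity argument, $u_j$ exists on $[0,1]$ for $M$ large and $\theta$ small, and
\begin{equation*}
\bigl\|Pw_j-W|V_j|\bigr\|_\NN\le C\,\|W\|_*\|Pw_j\|_\NN+C_M'\,\theta^{\gamma-1}.
\end{equation*}
Since $\|WV_j\|_\NN\lesssim A^{\gamma-1}M^{-n/q_0'}$, the left side is $\mathrm o(A^{\gamma-1}M^{-n/q_0'})$. Consequently $w=A^{1-\gamma}(w_1-w_0)$ satisfies $\|Pw-G_M\|_\NN=\mathrm o(M^{-n/q_0'})$, with $\vartheta(t)=t$, $\nu=\frac12$ and
\begin{equation*}
\Gamma=|s\cos\phi|^{\gamma-1}\bigl(|\cos\psi+s\cos\phi|-|\cos\psi|\bigr).
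\end{equation*}
Pairing $\phi$ with $\phi+\pi$, we see that $\widehat\Gamma(s)$ is the mean of
\begin{equation*}
|s\cos\phi|^{\gamma-1}\,\bigl(s|\cos\phi|-|\cos\psi|\bigr)_+\cos2\psi .
\end{equation*}
This mean is negative for $0<s\le\frac12$, since $\cos2\psi\le-\frac12$ where $|\cos\psi|\le\frac12$. Thus Lemma \ref{radiation} applies. As $u_1-u_0=i\theta\,(U+A^{\gamma-1}w)$, we obtain for small fixed $T$
\begin{equation*}
1+\frac{\|u_1[T]-u_0[T]\|_{\HH^\sigma}}{\|u_1[0]-u_0[0]\|_{\HH^\sigma}}
\gtrsim\frac{T^{\frac12}A^{\gamma-1}M^{\sigma-\frac{n+3}2}}{N^\sigma M^{-\frac n2}}
=T^{\frac12}M^{(2\gamma-1)(\sigma_*-\sigma)-\mathrm O(\eps)},
\end{equation*}
which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Inflation}]
By \eqref{range} we have $\sigma_2<\sigma_\flat<\sigma_*$, so again $\gamma<\gamma_*<2$.

\smallskip\noindent
\textit{Step 1}: \textit{the data.} Set $N=M^{3+\eps}$ and $\eta=\sqrt{2NM}$. Let $m=1$ if $F$ is even and $m=2$ if $F$ is odd. Consider three beams on $[0,1]$ with $L=M$. The first one, $U_0$, has frequency $mN$ and $\omega=0$. The other two, $U_\pm$, have frequency $N$, $\omega=M$ and transverse frequencies $\pm\eta$. For a small fixed $\theta>0$, set $U=U_0+\frac\theta2(U_++U_-)$. In the tube,
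\begin{equation*}
U=\ell(t)^{\rho/2}\chi(z)\bigl\{\cos(mN\xi)+\theta\cos(\eta y_1)\cos(N\xi-\psi)\bigr\}+\mathrm o(1),
\end{equation*}
where $\psi=M\Lambda(t)+\ell(t)z_1$. Outside the tube, $U=\mathrm O(M^{-\infty})$. Hence
\begin{equation}\label{model}
\|F(U)-G_M\|_\NN=\mathrm o(M^{-n/q_0'}),
\end{equation}
with $\vartheta=\Lambda$, $\nu=\ell$ and $\Gamma=s^\gamma F\bigl(\cos m\phi+\theta\cos\phi'\cos(\phi-\psi)\bigr)$. Set $A=M^{\frac n2-\eps}N^{-\sigma}$. Then $AU[t]\to0$ in $\HH^\sigma$, uniformly on $[0,1]$.

\smallskip\noindent
\textit{Step 2}: \textit{the beat.} We have $\widehat\Gamma(s)=s^\gamma B(\theta)$, where $B$ is real by the symmetry $(\phi,\psi)\mapsto(-\phi,-\psi)$. For small $\theta$, the argument of $F$ has uniformly simple zeros in $\phi$, and $F''(u)=\mathrm O(|u|^{\gamma-2})$ is locally integrable. Thus $B$ is $C^2$ near $0$ and may be differentiated under the integral sign. We find $B(0)=B'(0)=0$ and
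\begin{equation*}
B''(0)=\frac1{16\pi}\int_0^{2\pi}F''(\cos m\phi)\,\cos2\phi\;d\phi .
\end{equation*}
If $F$ is odd, the integrand is $\pm\gamma(\gamma-1)|\cos2\phi|^{\gamma-1}$. If $F$ is even, it is $\pm\gamma(\gamma-1)|\cos\phi|^{\gamma-2}\cos2\phi$. Here $|\cos\phi|^{\gamma-2}$ is a strictly decreasing function of $\cos2\phi$, and $\cos2\phi$ has mean zero. In both cases $B''(0)\ne0$. We fix $\theta$ with $B(\theta)\ne0$, so that Lemma \ref{radiation} applies.

\smallskip\noindent
\textit{Step 3}: \textit{the nonlinear solution.} Let $u=AU+w$ be the solution with data $AU[0]$, and let $T\le\min\{T_0,1/K\}$. Suppose that, for arbitrarily large $M$, we have $\|u[t]\|_{\HH^\sigma}\le K$ at all times $t\le T$ in the lifespan of $u$. The lower bound in \eqref{range} gives $H^\sigma\subset L^{(\gamma-1)(n+1)/2}$ on compact sets. Hence $W=|u|^{\gamma-1}+|AU|^{\gamma-1}$ satisfies
\begin{equation*}
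\|W\|_*\lesssim K^{\gamma-1}T^{\frac2{n+1}} .
\end{equation*}
In particular, $u$ exists on $[0,T]$. By \eqref{F} and \eqref{pert},
\begin{equation*}
\|Pw-A^\gamma F(U)\|_\NN\lesssim\|Ww\|_\NN\lesssim K^{\gamma-1}T^{\frac2{n+1}}\,\|Pw\|_\NN .
\end{equation*}
Fix $T$ small in terms of $K$. By \eqref{model}, $\|F(U)\|_\NN\lesssim T^{1/2}M^{-n/q_0'}$ for large $M$, and $A^{-\gamma}w$ satisfies the hypotheses of Lemma \ref{radiation}. Therefore
\begin{equation*}
\|w[T]\|_{\HH^\sigma}\ge c\,T^{\frac12}A^\gamma M^{\sigma-\frac{n+3}2}
=c\,T^{\frac12}M^{(3\gamma-1)(\sigma_\flat-\sigma)-\mathrm O(\eps)}\longrightarrow\infty .
\end{equation*}
This contradicts $\|w[T]\|_{\HH^\sigma}\le K+1$.
\end{proof}

\begin{remark}
The power $\gamma_1=1+\frac3n$ marks a true transition. For $\gamma\le\gamma_1$, \eqref{NLKG} is globally well posed on $\Hn$ for small data in $L^2\times H^{-1}$. For $\gamma_1<\gamma\le1+\frac4{n+1}$, the flow of a pure power is discontinuous at the origin of this space.
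\end{remark}

\section*{Appendix A}

The following summation device is standard in real interpolation.

\medskip\noindent
\textbf{Lemma A.1.}
\textit{Let $2\le q<\infty$ and $\frac1{q_\pm}=\frac1q\mp\eps\in(0,1)$, with $\eps>0$. Let $(R_N)$ be a positive geometric sequence with ratio larger than $1$. Then, on any measure space,
\begin{equation*}
\Bigl\|\sum\nolimits_Nf_N\Bigr\|_{L^q}^2\lesssim\sum\nolimits_N\bigl(R_N\|f_N\|_{L^{q_-}}+R_N^{-1}\|f_N\|_{L^{q_+}}\bigr)^2 ,
\end{equation*}
with a constant depending only on $q$, $\eps$ and the ratio.}

\begin{proof}
We have $L^q=(L^{q_-},L^{q_+})_{1/2,\,q}$. The discrete $J$--method, with parameters $R_N^{-2}$, gives the inequality with the $\ell^q$ norm in place of the $\ell^2$ norm (see \cite[\S\S\,3.2, 3.3 and 5.2]{BL}). Finally $\ell^2\subset\ell^q$.
\end{proof}

\section*{Appendix B}

Here we construct the free waves used in Section \ref{IP}, whose notation we keep. The first lemma is a version of the usual WKB expansion.

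\medskip\noindent
\textbf{Lemma B.1.}
\textit{Let $N\to\infty$. Let $M,L,T^{-1}\ge1$, $\omega\ge0$ and $\eta=\pm\sqrt{2N\omega}$ satisfy, for some fixed $\eps'>0$,
\begin{equation*}
T^{-1}+M+T\,(L^2+\omega^2+\omega M+|\eta|L)\lesssim N^{1-\eps'}.
\end{equation*}
Let $\mathcal T$ be the tube $|(M\xi,Ly)|\le1$. There is a real free wave $U$, with smooth data supported in $\mathcal T$, such that for $0\le t\le T$
\begin{equation*}
U=\ell(r)^{\rho/2}\chi(M\xi,Ly)\cos\bigl(N\xi+\eta y_1-\omega\Lambda(r)\bigr)+\mathrm O(N^{-\eps'})\,\mathbf 1_{\mathcal T}+\mathrm O(N^{-\infty})
\end{equation*}
and $\|U[t]\|_{\HH^s}\lesssim N^s(ML^{n-1})^{-1/2}$ for every $s\in\R$.}

\begin{proof}
In the variables $(t,\xi,y)$, the operator \eqref{conj} is
\begin{equation*}
P_0=\partial_t^2-2\partial_t\partial_\xi-\ell\Delta_y+\kappa^2,\qquad\ell=\ell(t+\xi).
\end{equation*}
Let $\Theta=N\xi+\eta y_1-\omega\Lambda(t+\xi)$. Since $\eta^2=2N\omega$, we have $e^{-i\Theta}P_0\,e^{i\Theta}=-2iN\partial_t+\mathcal R$, where
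\begin{equation*}
\mathcal R=P_0+2i\omega\ell\,\partial_\xi-2i\eta\ell\,\partial_{y_1}+\omega^2\ell^2+i\omega\ell' .
\end{equation*}
Consider the class of functions supported in $\mathcal T$ whose derivatives of each order in $(t/T,M\xi,Ly)$ are bounded uniformly in $N$. By assumption, $TN^{\eps'-1}\mathcal R$ preserves this class. Set
\begin{equation*}
a_0=\chi(M\xi,Ly),\qquad a_{j+1}=\frac1{2iN}\int_0^t\mathcal Ra_j\,dt' .
\end{equation*}
Then $N^{j\eps'}a_j$ belongs to the class, and $P_0\bigl(e^{i\Theta}\sum_{j\le J}a_j\bigr)=e^{i\Theta}\mathcal Ra_J$.

Let $a$ be an asymptotic sum of the $a_j$, and let $U$ be the free wave with the same data as $\Re(\ell^{\rho/2}e^{i\Theta}a)$. By energy estimates, these two functions differ by $\mathrm O(N^{-\infty})$ in every Sobolev norm. This proves the first claim.

The data are the real parts of $e^{iNr}$ times amplitudes of size $\mathrm O(1)$ and $\mathrm O(N)$. These amplitudes are supported in a set of measure $\mathrm O(M^{-1}L^{1-n})$, and each derivative costs $\mathrm O(N^{1-\eps'/2})$. So the Fourier transforms of the data in $(r,y)$ are concentrated at frequencies $\asymp N$, up to $\mathrm O(N^{-\infty})$. This proves the second claim.
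\end{proof}

\noindent
\textbf{Lemma B.2.}
\textit{Let $\vartheta$ be smooth and real on $[0,1]$, with $\vartheta'(0)=1$. There is a continuous function $\Psi$ on $[0,1]\times\Rn$, with $\Psi(0,0)>0$, and for each $0<T\le1$ there are uniformly bounded free waves $v_M$, such that
\begin{itemize}
\item[(i)] $\|v_M[t]\|_{\HH^s}\lesssim T^{1/2}M^{s-\rho}$ for every $s\in\R$,
\item[(ii)] $e^{-2iM\vartheta(t)}v_M\to\Psi(t,z)$ as $M\to\infty$, for fixed $0<t<T$ and fixed $z=(M\xi,My)$.
\end{itemize}}

\begin{proof}
Let $x(t')$ be the point $(r,y)=(t',0)$, which moves along a geodesic at unit speed. Take $\beta\ge0$ with $\beta(2)>0$, and set
\begin{equation*}
v_M(t,x)=M^{1-n}\int_0^Te^{2iM\vartheta(t')}\,k_{M,t-t'}\bigl(d(x,x(t'))\bigr)\,dt' .
\end{equation*}
By Theorem \ref{kernel}, or its Euclidean analog, $|k_{M,t}|\lesssim M^n(1+M|t|)^{-\rho}$. Since $\rho>1$, the waves $v_M$ are uniformly bounded. The same kernel bound for $\beta^2$ gives
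\begin{equation*}
\|v_M(t)\|_{L^2}^2\lesssim M^{2-n}\int_0^T\!\!\int_0^T(1+M|t'-t''|)^{-\rho}\,dt'\,dt''\lesssim TM^{1-n}.
\end{equation*}
This proves (i), as $v_M$ has frequency $\asymp M$.

Substitute $t'=t-\tau/M$ and write $z=(z_1,z')$. Then $M\,d(x,x(t'))\to|Z|$, where $Z=(z_1+\tau,\ell(t)^{-1/2}z')$. By \eqref{inversion}, \eqref{Mehler} and $|\mathbf c(\lambda)|^{-2}\sim\mathrm{const.}\,\lambda^{n-1}$,
\begin{equation*}
M^{-n}k_{M,\tau/M}\bigl(d(x,x(t'))\bigr)\longrightarrow k^0_\tau(Z)=C\int_{\Rn}\beta(|\zeta|)\,e^{i\tau|\zeta|+iZ\cdot\zeta}\,d\zeta
\end{equation*}
with $C>0$. On $\Rn$ this limit is immediate. Both sides are $\mathrm O((1+|\tau|)^{-\rho})$. Dominated convergence gives (ii), with the continuous function
\begin{equation*}
\Psi(t,z)=\int_\R k_\tau^0\bigl(z_1+\tau,\ell(t)^{-1/2}z'\bigr)\,e^{-2i\vartheta'(t)\tau}\,d\tau .
\end{equation*}
Finally, consider the image of the measure $\beta(|\zeta|)\,d\zeta$ under $\zeta\mapsto|\zeta|+\zeta_1$. By Fourier inversion, $\Psi(0,0)$ is a positive multiple of its density at the point $2$. This density is positive, because the smooth paraboloid $|\zeta|+\zeta_1=2$ meets the sphere $|\zeta|=2$.
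\end{proof}

\begin{thebibliography}{9999}

\bibitem{AP}
J.-Ph. Anker, V. Pierfelice,
\textit{Wave and Klein--Gordon equations on hyperbolic spaces},
Anal. PDE 7 (2014), 953--995 (statements are numbered as in arXiv:1104.0177)

\bibitem{APV}
J.-Ph. Anker, V. Pierfelice, M. Vallarino,
\textit{The wave equation on Damek--Ricci spaces},
Ann. Mat. Pura Appl. 194 (2015), 731--758

\bibitem{AZ}
J.-Ph. Anker, H.-W. Zhang,
\textit{Wave equation on general noncompact symmetric spaces},
arXiv:2010.08467

\bibitem{BL}
J. Bergh, J. L\"ofstr\"om,
\textit{Interpolation spaces},
Springer--Verlag (1976)

\bibitem{CCT}
M. Christ, J. Colliander, T. Tao,
\textit{Ill--posedness for nonlinear Schr\"odinger and wave equations},
arXiv:math/0311048

\bibitem{CK}
M. Christ, A. Kiselev,
\textit{Maximal functions associated to filtrations},
J. Funct. Anal. 179 (2001), 409--425

\bibitem{DW}
W. Dai, C. Wang,
\textit{Strichartz estimates for Klein--Gordon equations on asymptotically hyperbolic manifolds with applications},
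arXiv:2610.11827

\bibitem{Kap}
L. Kapitanski,
\textit{Weak and yet weaker solutions of semilinear wave equations},
Comm. Partial Diff. Eq. 19 (1994), 1629--1676

\bibitem{KT}
M. Keel, T. Tao,
\textit{Endpoint Strichartz estimates},
Amer. J. Math. 120 (1998), 955--980

\bibitem{KKS}
S. Kim, Y. Koh, I. Seo,
\textit{Strichartz estimates in Wiener amalgam spaces and applications to nonlinear wave equations},
arXiv:2012.07270

\bibitem{Ko}
T.H. Koornwinder,
\textit{Jacobi functions and analysis on noncompact semisimple Lie groups},
in \textit{Special functions: group theoretical aspects and applications},
Reidel (1984), 1--85

\bibitem{LS}
H. Lindblad, C. Sogge,
\textit{On existence and scattering with minimal regularity for semilinear wave equations},
J. Funct. Anal. 130 (1995), 357--426

\bibitem{MT}
J. Metcalfe, M.E. Taylor,
\textit{Nonlinear waves on 3D hyperbolic space},
Trans. Amer. Math. Soc. 363 (2011), 3489--3529

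\bibitem{SSW}
Y. Sire, C. Sogge, C. Wang,
\textit{The Strauss conjecture on negatively curved backgrounds},
arXiv:1811.11608

\bibitem{T}
T. Tao,
\textit{Low regularity semi--linear wave equations},
Comm. Partial Diff. Eq. 24 (1999), 599--629; arXiv:math/9709222

\bibitem{Z}
H.-W. Zhang,
\textit{Wave and Klein--Gordon equations on certain locally symmetric spaces},
arXiv:1809.05468

\end{thebibliography}
\end{document}
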